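\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title[Algebraic contracted rotations]{A short proof that algebraic contracted rotations have rational rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J91, 37E05}

\begin{abstract}
Let $0<\lambda<1$ and $0\le\delta<1$ be algebraic numbers. Laurent and Nogueira showed that the circle map $x\mapsto\lambda x+\delta \bmod 1$ has a rational rotation number. They deduced this from a transcendence theorem for Hecke--Mahler series, whose known proofs rest on a theory of chains of functional equations or on the $p$-adic Subspace Theorem. We give a short and complete proof, the transcendence theorem included, using only continued fractions, linear algebra and Liouville's inequality.
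\end{abstract}

\maketitle

\section{Introduction}

We write $\fl{x}$ and $\ce{x}$ for the floor and the ceiling of a real number $x$.

\begin{definition}
For $0<\lambda<1$ and $0\le\delta<1$, the \emph{contracted rotation} with slope $\lambda$ and offset $\delta$ is the map $x\mapsto\lambda x+\delta \bmod 1$ of $[0,1)$. Its \emph{rotation number} is
\[
\rho_{\lambda,\delta}=\lim_{k\to\infty}\frac{F^k(0)}{k},
\qquad\text{where}\quad F(x)=\lambda x+\delta+(1-\lambda)\fl{x}.
\]
\end{definition}

The limit exists, as it does for every monotone lift of a circle map \cite{RT}. Its dependence on the parameters is described in \cite{DH,Bu,BuC,Co}. Our purpose is to give a simple proof of the main theorem of Laurent and Nogueira \cite[Theorem 1]{LN}.

\begin{theorem}\label{main}
If $\lambda$ and $\delta$ are algebraic, then $\rho_{\lambda,\delta}$ is rational.
\end{theorem}

The link with number theory is the Hecke--Mahler series
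\[
T_\rho(\lambda)=\sum_{k\ge1}\ce{k\rho}\lambda^k .
\]
In \cite{LN}, Theorem \ref{main} is obtained by quoting the next two results. We prove both. The first goes back to Ding and Hemmer \cite{DH} and to Bugeaud \cite{Bu}.

\begin{theorem}\label{formula}
If $\rho=\rho_{\lambda,\delta}$ is irrational, then $T_\rho(\lambda)=\lambda\delta/(1-\lambda)^2$.
\end{theorem}

The second carries the difficulty. It is due to Mahler \cite{Ma} for quadratic $\rho$, and to Loxton and van der Poorten \cite[Theorem 7]{LP} in general. They use $\fl{k\rho}$, which changes the sum by $\lambda/(1-\lambda)$.

\begin{theorem}\label{trans}
If $\rho$ is a real irrational number and $\lambda$ is an algebraic number with $0<|\lambda|<1$, then $T_\rho(\lambda)$ is transcendental.
\end{theorem}

The proofs of Theorem \ref{trans} known to us are of two kinds. Those in \cite{LP}, \cite[Sections 2.9 and 2.10]{Ni} and \cite{BL} go through a general extension of Mahler's method to infinite chains of functional equations. Those of Luca, Ouaknine and Worrell \cite{LOW1,LOW2,LOW3} are short in their latest form, but invoke the $p$-adic Subspace Theorem; see also \cite{Ng}.

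Our proof is a stripped-down form of Mahler's method, and \cite{LP} is the closest earlier work. The auxiliary polynomial and the use of a dominant monomial come from \cite{Ma}. Following the continued fraction of $\rho$ along a suitable subsequence comes from \cite{LP}, and the treatment of large partial quotients goes back to B\"ohmer \cite{Bo}. Shifting the coefficients by the denominator of a convergent is also the starting point of \cite{LOW2,LOW3}. Our contribution is to shorten the route in three places.
\begin{itemize}
\item The chain of functional equations is replaced by one explicit identity, proved by a change of basis in $\Z^2$ (Lemma \ref{basis}).
\item The auxiliary polynomial is built once, for a limit series, and its coefficients need no estimate (Lemma \ref{aux}).
\item The auxiliary function is nonzero simply because that series blows up along a curve $y=x^{-\theta}$ with $\theta$ irrational. This replaces Hecke's equidistribution argument, used for instance in \cite{BL}.
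\end{itemize}
We do not discuss the other results of \cite{LN}, such as the height bound for certain rational slopes.

Section 2 contains the proofs of Theorems \ref{main} and \ref{trans}. Section 3 derives Theorem \ref{formula} from the definition of the rotation number. Liouville's inequality is proved in an Appendix.

\section{Transcendence of Hecke--Mahler values}

Throughout, $\rho=[a_0;a_1,a_2,\dots]$ is irrational, $p_n/q_n$ are its convergents, and $\varepsilon_n=q_n\rho-p_n$. We use the following standard facts. The number $\varepsilon_n$ has sign $(-1)^n$ and tends to $0$. The vectors $(q_n,p_n)$ and $(q_{n+1},p_{n+1})$ form a basis of $\Z^2$. For $n\ge1$,
\begin{equation}\label{cf}
\theta_n:=-\frac{\varepsilon_{n+1}}{\varepsilon_n}=[0;a_{n+2},a_{n+3},\dots],
\qquad
\omega_n:=\frac{q_{n+1}}{q_n}=[a_{n+1};a_n,\dots,a_1].
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Suppose that $\lambda$ and $\delta$ are algebraic and that $\rho=\rho_{\lambda,\delta}$ is irrational. Then $T_\rho(\lambda)$ is algebraic by Theorem \ref{formula} and transcendental by Theorem \ref{trans}, a contradiction. \qed

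\subsection{A change of basis}
For $0<\theta<1$, put
\[
G_\theta(X,Y)=\sum_{j\ge1}X^{\fl{j\theta}}Y^j .
\]
Let $0<|\lambda|<1$, and set
\[
T=T_\rho(\lambda),\qquad x_n=\lambda^{q_n},\qquad y_n=\lambda^{q_{n+1}},\qquad z_n=G_{\theta_n}(x_n,y_n).
\]

\begin{lemma}\label{basis}
For every $n\ge1$,
\[
(-1)^nz_n=(\lambda^{-q_n}-1)\,T-\sum_{k=1}^{q_n}\ce{k\rho}\lambda^{k-q_n}-p_n\frac{\lambda}{1-\lambda}.
\]
\end{lemma}

\begin{proof}
The right-hand side equals
\[
\sum_{k\ge1}\bigl(\ce{(k+q_n)\rho}-\ce{k\rho}-p_n\bigr)\lambda^k
=\sum_{k\ge1}\bigl(\ce{k\rho+\varepsilon_n}-\ce{k\rho}\bigr)\lambda^k .
\]
Neither $k\rho$ nor $k\rho+\varepsilon_n$ is an integer. So the coefficient of $\lambda^k$ is $(-1)^n$ times the number of integers $h$ with $0<(h-k\rho)/\varepsilon_n<1$. Write
\[
(k,h)=i\,(q_n,p_n)+j\,(q_{n+1},p_{n+1}),\qquad (i,j)\in\Z^2 .
\]
Then $(h-k\rho)/\varepsilon_n=j\theta_n-i$, and this lies in $(0,1)$ exactly when $j\ne0$ and $i=\fl{j\theta_n}$. For such a pair, $k=iq_n+jq_{n+1}$ is positive if and only if $j$ is. Hence the sum is $(-1)^n\sum_{j\ge1}\lambda^{\fl{j\theta_n}q_n+jq_{n+1}}=(-1)^nz_n$.
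\end{proof}

\subsection{An auxiliary polynomial}

\begin{lemma}\label{aux}
Let $0<\theta<1$ be irrational and let $N$ be a positive integer. There is $P\in\Z[X,Y,Z]$, of total degree at most $3N^2$, such that the power series
\[
E(X,Y)=P\bigl(X,Y,G_\theta(X,Y)\bigr)
\]
is nonzero and has no term of total degree less than $N^3$.
\end{lemma}

\begin{proof}
A polynomial of degree at most $N^2$ in each of $X,Y,Z$ has more than $N^6$ coefficients. Cancelling the terms of $E$ of total degree less than $N^3$ imposes on them at most $N^6$ homogeneous linear equations over $\Z$. Let $P$ be a nonzero integer solution, and let $A(X,Y)Z^r$ be its leading term in $Z$.

Suppose that $E=0$, and fix $0<x<1$. Since $x^{j\theta}\le x^{\fl{j\theta}}\le x^{j\theta-1}$, the series $G_\theta(x,y)$ converges for $0<y<x^{-\theta}$ and tends to $+\infty$ as $y$ increases to $x^{-\theta}$. Dividing the relation $P(x,y,G_\theta(x,y))=0$ by $G_\theta(x,y)^r$ and passing to the limit, we get
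\[
A(x,x^{-\theta})=0\qquad(0<x<1).
\]
This is impossible. As $\theta$ is irrational, distinct monomials of $A$ give distinct powers of $x$, and the one with the least exponent dominates as $x\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{trans}}
Suppose that $\lambda$ and $T$ are both algebraic, and put
\[
\alpha=\Bigl(\lambda,\ \frac1\lambda,\ \frac{\lambda}{1-\lambda},\ T\Bigr).
\]
The \emph{length} $L(Q)$ of a polynomial $Q$ is the sum of the absolute values of its coefficients. By Liouville's inequality (Lemma \ref{liouville}), there is $c>0$ such that every polynomial $Q$ over $\Z$ with $Q(\alpha)\ne0$ satisfies
\begin{equation}\label{lower}
\log|Q(\alpha)|\ge-c\,\bigl(\deg Q+\log L(Q)\bigr).
\end{equation}
By Lemma \ref{basis}, $z_n$ is the value at $\alpha$ of a polynomial over $\Z$ of degree at most $q_n+1$ and length $O(q_n^2)$.

\medskip\noindent
\emph{Step 1: passing to a limit.}
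The series $G_{\theta_n}$ begins with $Y$, so $z_n=y_n+O(|y_n|^2)$. Thus $z_n\ne0$ for large $n$, and \eqref{lower} gives $q_{n+1}=O(q_n)$. The partial quotients $a_n$ are therefore bounded. By a diagonal argument, there is a subsequence of indices $n$ along which $a_{n+i}$ is eventually constant for each fixed $i\in\Z$. From now on, $n$ tends to infinity along this subsequence. By \eqref{cf},
\[
\theta_n\to\theta\in(0,1),\qquad \omega_n\to\omega>1,
\]
where $\theta$ and $\omega$ have infinite continued fractions and hence are irrational.

\medskip\noindent
\emph{Step 2: a small nonzero number.}
Fix $N$, and let $P$ and $E$ be given by Lemma \ref{aux} for this $\theta$. Assign to $X^iY^j$ the weight $i+j\omega$. Distinct monomials have distinct weights, and only finitely many weights lie below any bound. So $E$ has a unique term of least weight $w$, and $w\ge N^3$. We claim that $\xi_n=P(x_n,y_n,z_n)$ satisfies
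\begin{equation}\label{size}
|\xi_n|=|\lambda|^{(w+o(1))q_n}.
\end{equation}

Fix an integer $M>w$ and put $H=\sum_{1\le j<M}X^{\fl{j\theta}}Y^j$. Since $\theta$ is irrational, for large $n$ we have $\fl{j\theta_n}=\fl{j\theta}$ for all $1\le j<M$. Hence $z_n=H(x_n,y_n)+O(|y_n|^M)$, and so
\[
\xi_n=R(x_n,y_n)+O(|y_n|^M),\qquad\text{where}\quad R=P\bigl(X,Y,H(X,Y)\bigr).
\]
The polynomial $R$ is congruent to $E$ modulo $Y^M$, and monomials divisible by $Y^M$ have weight greater than $w$. So $R$ has the same term of least weight as $E$. Because
\[
|x_n^iy_n^j|=|\lambda|^{(i+j\omega+o(1))q_n},
\]
this term dominates both the error term and the finitely many other terms of $R(x_n,y_n)$. This proves \eqref{size}, and in particular $\xi_n\ne0$ for large $n$.

\medskip\noindent
\emph{Step 3: the contradiction.}
The number $\xi_n$ is the value at $\alpha$ of a polynomial over $\Z$ of degree at most $3N^2(q_{n+1}+1)$ and length $O(q_n^{6N^2})$, where the implied constant does not depend on $n$. Insert \eqref{size} into \eqref{lower}, divide by $q_n$ and let $n$ tend to infinity. We obtain
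\[
N^3\log\frac1{|\lambda|}\le w\log\frac1{|\lambda|}\le 3c\,\omega N^2 .
\]
Since $c$ and $\omega$ do not depend on $N$, this fails for large $N$. \qed

\section{The offset in terms of the rotation number}

We now prove Theorem \ref{formula}. Let $0<\lambda<1$, assume that $\rho=\rho_{\lambda,\delta}$ is irrational, and put $u_k=F^k(0)$. We first check that
\begin{equation}\label{floor}
\fl{u_k}=\fl{k\rho}\qquad(k\ge0).
\end{equation}
This is clear for $k=0$, so let $k\ge1$ and $m=\fl{u_k}$. The map $F$ is increasing and commutes with integer translations. Hence $m\le F^k(0)\le m+1$ implies, by induction on $j$, that $jm\le F^{jk}(0)\le j(m+1)$. Dividing by $j$ and letting $j\to\infty$ gives $m\le k\rho\le m+1$. As $k\rho$ is not an integer, \eqref{floor} follows.

Consequently $u_{k+1}=\lambda u_k+\delta+(1-\lambda)\fl{k\rho}$, with $u_0=0$. Solving this recurrence and using $\fl{(q_n-k)\rho}=p_n+\fl{\varepsilon_n-k\rho}$, we find
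\begin{equation}\label{orbit}
u_{q_n}-p_n=\sum_{k=1}^{q_n}\lambda^{k-1}\bigl(\delta+(1-\lambda)\fl{\varepsilon_n-k\rho}\bigr)-p_n\lambda^{q_n}.
\end{equation}
For fixed $k\ge1$ and large $n$ we have $\fl{\varepsilon_n-k\rho}=-\ce{k\rho}$, and the $k$-th summand is $O(k\lambda^k)$ uniformly in $n$. So, as $n\to\infty$ through all integers, the right-hand side of \eqref{orbit} tends to
\[
\frac{\delta}{1-\lambda}-\frac{1-\lambda}{\lambda}\,T_\rho(\lambda).
\]
By \eqref{floor}, the left-hand side has floor $\fl{\varepsilon_n}$, so it is nonnegative for even $n$ and negative for odd $n$. The limit is therefore zero, which is the assertion of Theorem \ref{formula}. \qed

\section*{Appendix: Liouville's inequality}

We recall the classical argument behind \eqref{lower}.

\begin{lemma}\label{liouville}
Let $\alpha=(\alpha_1,\dots,\alpha_s)$ be a tuple of algebraic numbers. There is $c>0$ such that \eqref{lower} holds for every $Q\in\Z[X_1,\dots,X_s]$ with $Q(\alpha)\ne0$.
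\end{lemma}

\begin{proof}
Let $d$ be the degree of the field $K=\mathbb Q(\alpha_1,\dots,\alpha_s)$. Choose an integer $b\ge1$ such that all the $b\alpha_i$ are algebraic integers, and a bound $B\ge1$ for the moduli of the conjugates of the $\alpha_i$. Put $D=\deg Q$. Then $b^DQ(\alpha)$ is a nonzero algebraic integer of $K$, and its image under each embedding of $K$ in $\mathbb C$ has modulus at most $L(Q)(bB)^D$. Its norm is a nonzero integer, so
\[
1\le b^D|Q(\alpha)|\,\bigl(L(Q)(bB)^D\bigr)^{d-1}\le|Q(\alpha)|\,L(Q)^d(bB)^{dD}.
\]
Take $c=d\max(1,\log bB)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} P. E. B\"ohmer, \emph{\"Uber die Transzendenz gewisser dyadischer Br\"uche}, Math. Ann. 96 (1927), 367--377.

\bibitem{Bu} Y. Bugeaud, \emph{Dynamique de certaines applications contractantes, lin\'eaires par morceaux, sur $[0,1)$}, C. R. Acad. Sci. Paris S\'er. I 317 (1993), 575--578.

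\bibitem{BuC} Y. Bugeaud and J.-P. Conze, \emph{Calcul de la dynamique de transformations lin\'eaires contractantes mod 1 et arbre de Farey}, Acta Arith. 88 (1999), 201--218.

\bibitem{BL} Y. Bugeaud and M. Laurent, \emph{Transcendence and continued fraction expansion of values of Hecke--Mahler series}, Acta Arith. 209 (2023), 59--90.

\bibitem{Co} R. Coutinho, \emph{Din\^amica simb\'olica linear}, Ph.D. thesis, Instituto Superior T\'ecnico, Lisbon, 1999.

\bibitem{DH} E. J. Ding and P. C. Hemmer, \emph{Exact treatment of mode locking for a piecewise linear map}, J. Stat. Phys. 46 (1987), 99--110.

\bibitem{LN} M. Laurent and A. Nogueira, \emph{Rotation number of contracted rotations}, J. Mod. Dyn. 12 (2018), 175--191; arXiv:1704.05130.

\bibitem{LP} J. H. Loxton and A. J. van der Poorten, \emph{Arithmetic properties of certain functions in several variables III}, Bull. Austral. Math. Soc. 16 (1977), 15--47.

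\bibitem{LOW1} F. Luca, J. Ouaknine and J. Worrell, \emph{On the transcendence of a series related to Sturmian words}, arXiv:2204.08268.

\bibitem{LOW2} F. Luca, J. Ouaknine and J. Worrell, \emph{Transcendence of Sturmian numbers over an algebraic base}, arXiv:2308.13657.

\bibitem{LOW3} F. Luca, J. Ouaknine and J. Worrell, \emph{Transcendence of Hecke--Mahler series}, Bull. Lond. Math. Soc. (2025), doi:10.1112/blms.70033.

\bibitem{Ma} K. Mahler, \emph{Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen}, Math. Ann. 101 (1929), 342--366.

\bibitem{Ng} Q.-K. Nguyen, \emph{Transcendence and measures via the refined Diophantine exponent}, arXiv:2605.30606.

\bibitem{Ni} Ku. Nishioka, \emph{Mahler Functions and Transcendence}, Lecture Notes in Math. 1631, Springer, 1996.

\bibitem{RT} F. Rhodes and C. L. Thompson, \emph{Rotation numbers for monotone functions on the circle}, J. London Math. Soc. (2) 34 (1986), 360--368.

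\end{thebibliography}

\end{document}
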